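# Poincaré Duality for Fans by Orthogonal Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equivariant intersection cohomology of a quasi-convex fan, rational or not, carries a natural intersection product that satisfies Poincaré duality. The known proofs of this theorem first develop a duality functor for sheaves on a fan. We give a proof that needs no such functor. The product is defined by Brion's formula on a simplicial refinement. A comparison of residues shows that it is independent of all choices, and the adjoint of a single matrix shows that it is a dual pairing.

## Introduction

Stanley's conjectures [St] on the generalized $h$-vector of a polytope were settled by means of an intersection cohomology theory for arbitrary fans. The theory is due to Barthel, Brasselet, Fieseler and Kaup [BBFK02] and to Bressler and Lunts [BreLu03]. The decisive Hard Lefschetz Theorem (HLT) is due to Karu [Ka04]. Its proof is an induction on the dimension in which the intersection product enters at every step.

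Three constructions of that product are in use.

- In [BBFK02], sections are represented by conewise polynomial functions on a refinement. Duality is proved by an induction alternating between cones and fans, and the dependence on choices is left open.
- In [BreLu03] and [BreLu05], a canonical product is obtained from Verdier duality in a derived category.
- The most elementary route to the canonical product that we know is [BBFK05]. There one constructs the dual of a pure sheaf together with its restriction maps, computes its global sections, and proves purity, biduality and compatibility with direct images. Freeness of the modules of sections is imported from [BBFK02].

Later accounts, from [Bra] and [BBFK06] to the recent [Wo], rely on these constructions.

We give a shorter proof of the two main results of [BBFK05]. Let $V$ be an $n$-dimensional real vector space with a volume form, and $A$ its algebra of polynomial functions. For a fan $\Delta$ in $V$ with equivariant intersection cohomology sheaf $\mathcal E$, let $E_\Delta$ be the module of global sections and $E_{(\Delta,\partial\Delta)}$ the submodule of those vanishing on the boundary.

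**Poincaré Duality Theorem.** *Let $\Delta$ be quasi-convex, and assume HLT in dimensions less than $n$. Then there is a natural intersection product*
$$E_\Delta\times E_{(\Delta,\partial\Delta)}\longrightarrow A[-2n],$$
*and it is a dual pairing of finitely generated free $A$-modules.*

**Compatibility Theorem.** *Under the same hypotheses, let $\pi:\hat\Delta\to\Delta$ be a refinement with equivariant intersection cohomology sheaf $\hat{\mathcal E}$. Every homomorphism $\mathcal E\to\pi_*\hat{\mathcal E}$ of sheaves of graded modules that is the identity at the zero cone preserves the intersection products.*

To define the product, we map $\mathcal E$ to the sheaf $\mathcal F$ of conewise polynomial functions on a simplicial refinement, multiply, and apply Brion's functional [Bri]. "Natural" means that the result depends neither on the refinement nor on the map $i:\mathcal E\to\mathcal F$. In 4.2 we check that it is the product of [BBFK05].

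The proof consists of two observations.

1. On each cone, two choices give rational functions with the same residues. On generators, their difference is thus a polynomial of negative degree. This is the only use of HLT.
2. Choose a map $r:\mathcal F\to\mathcal E$ and put $p:=ir$. The adjoint $p^*$, taken over the field of rational functions, preserves the modules of sections of $\mathcal F$. The self-adjoint operator $pp^*$ then splits off the sections of $\mathcal E$ as an orthogonal summand.

We need no dual sheaf, orientations, cellular complexes, Ext groups or Decomposition Theorem. Apart from the definition of $\mathcal E$ and the hypothesis HLT, no result on the intersection cohomology of fans is used, not even freeness. We quote two classical facts about face rings, stated in 1.3.

Several ingredients are known. The formula for the product is that of [BBFK02] and [Ka04]. Its independence of choices is deduced from sheaf duality in [BreLu05] and [BBFK05], and its splitting into local terms appears in [BBFK06, 4.F]. The cancellation of poles, and duality for complete simplicial fans, are in [Bri]. Residues along facets underlie the restriction maps of [BBFK05]; related recursions occur in [Ka05] and define the canonical forms of [ABL]. Observation 2 is an elementary version of a familiar principle, used for instance in [JMW]: if a self-dual object has exactly one indecomposable summand with full support, that summand is self-dual. Duality for summands is also proved in [AHL], assuming the Hodge–Riemann relations for the ambient module. What appears to be new is that the formula can be analysed directly, by the two observations above together with Lemma 3.5.

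## 0. Preliminaries

**0.1** We grade $A=S(V^*)$ by $A^2=V^*$ and write $Q$ for its field of fractions. For a graded $A$-module $M$, we put $\overline M:=M/A^{>0}M$. If $M$ is finitely generated, its homogeneous components are finite-dimensional. An endomorphism of degree zero is then bijective as soon as it is injective or surjective. A *dual pairing* is an $A$-bilinear map $M\times N\to A$ that identifies each module with the $A$-dual of the other.

**0.2** Cones are polyhedral and strictly convex, and $o$ is the zero cone. A cone $\sigma$ has linear span $V_\sigma$ and polynomial algebra $A_\sigma:=S(V_\sigma^*)$. Its faces form the fan $\langle\sigma\rangle$, and its proper faces form $\partial\sigma$.

The open subsets of a fan $\Delta$ are its subfans. A sheaf $\mathcal G$ of graded modules on $\Delta$ consists of graded $A_\sigma$-modules $G_\sigma$ with compatible restriction maps to the faces. Its sections over a subfan $\Lambda$ form the module $G_\Lambda$ of compatible families. Those vanishing on $\Lambda_0\subset\Lambda$ form $G_{(\Lambda,\Lambda_0)}$. The sheaf is flabby if and only if all maps $G_\sigma\to G_{\partial\sigma}$ are onto. The algebras $A_\sigma$ define a sheaf $\mathcal A$, and $A_\Lambda$ is the algebra of conewise polynomial functions on the support $|\Lambda|$.

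**0.3** We write $\Delta^k$ for the set of $k$-dimensional cones. If $\Delta$ is purely $n$-dimensional, we call its $(n-1)$-cones *walls*. The walls lying in only one $n$-cone generate the subfan $\partial\Delta$, whose support is the topological boundary of $|\Delta|$. Such a fan $\Delta$ is *quasi-convex* if $|\partial\Delta|$ is a real homology manifold, possibly empty. This condition depends only on $|\Delta|$, so it passes to refinements. Each fan $\langle\sigma\rangle$ is quasi-convex in $V_\sigma$.

**0.4** We fix a scalar product on $V$ that induces the given volume. It provides a volume on every subspace.

Let $\ell$ be a linear form of norm one, and $g$ a rational function whose denominator is a product of pairwise non-proportional linear forms. We put
$$\operatorname{res}_\ell g:=(\ell g)|_{\ker\ell}.$$
This residue vanishes if and only if $g$ has no pole along $\ker\ell$.

The same notation applies in each $V_\sigma$. For a facet $\tau$ of a given cone $\sigma$, let $\ell_\tau\in V_\sigma^*$ be the form of norm one that vanishes on $\tau$ and is non-negative on $\sigma$. We write $\operatorname{res}_\tau$ for the corresponding residue, and $h_\sigma:=\prod_\tau\ell_\tau$ for the product over all facets.

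A simplicial cone $\rho$ is generated by a basis of $V_\rho$ of volume one. The product $\Phi_\rho\in A_\rho$ of the associated coordinate functions does not depend on that basis; in particular, $\Phi_o=1$. For a facet $\tau$ of $\rho$ we have
$$\operatorname{res}_\tau(1/\Phi_\rho)=1/\Phi_\tau. \tag{0.4.1}$$
To see this, complete such a basis for $\tau$ by the vector $v$ on the remaining ray of $\rho$ with $\ell_\tau(v)=1$.

## 1. Pure Sheaves and Simplicial Refinements

**1.1 Definition.** *A sheaf $\mathcal G$ of graded modules is **pure** if it is flabby and each $G_\sigma$ is finitely generated and free over $A_\sigma$. The **equivariant intersection cohomology sheaf** $\mathcal E$ is the pure sheaf with $E_o=\mathbf R$ for which restriction induces isomorphisms*
$$\overline E_\sigma\cong\overline E_{\partial\sigma}\qquad(\sigma\ne o). \tag{1.1.1}$$

Thus $\mathcal E$ is built recursively, $E_\sigma$ being a minimal free cover of $E_{\partial\sigma}$. By induction, $\mathcal E$ vanishes in negative degrees and is the constant sheaf $\mathbf R$ in degree zero. In particular, it has a distinguished section $1$.

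Following [BreLu05], we call a homomorphism between sheaves of graded modules with stalk $\mathbf R$ at $o$ *admissible* if it has degree zero and is the identity at $o$.

**1.2 Lemma.** *For any pure sheaves $\mathcal G,\mathcal G'$ on $\Delta$ with stalk $\mathbf R$ at $o$, there is an admissible homomorphism $\mathcal G\to\mathcal G'$.*

**Proof.** Suppose it is defined on $\partial\sigma$. Since $G_\sigma$ is free, the composite $G_\sigma\to G_{\partial\sigma}\to G'_{\partial\sigma}$ lifts through the surjection $G'_\sigma\to G'_{\partial\sigma}$. ∎

**1.3 Face rings.** Let $\Sigma$ be a simplicial fan, viewed also as a simplicial complex on its set of rays. For each ray, choose a conewise linear function that is positive on it and zero on the other rays. For $\gamma\in\Sigma$, let $t_\gamma$ be the product of these functions over the rays of $\gamma$. On $\gamma$ it is a positive multiple of $\Phi_\gamma$, and it vanishes on every cone not containing $\gamma$. We use two facts.

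(a) The chosen functions generate $A_\Sigma$ and identify it with the face ring of $\Sigma$ over $\mathbf R$; see [Bi] and [Bri]. Applied to subfans, this shows that $\mathcal A$ is flabby on $\Sigma$.

(b) *Reisner's criterion* [Re]: the face ring is Cohen–Macaulay if the link of every face, including the empty one, has vanishing reduced real homology below its dimension.

**1.4 Proposition.** *If $\Sigma$ is simplicial and quasi-convex, then $A_\Sigma$ is a finitely generated free $A$-module.*

**Proof.** As a non-zero submodule of $\bigoplus_{\rho\in\Sigma^n}A$, the graded module $A_\Sigma$ is finitely generated of Krull dimension $n$. It is therefore free if it is Cohen–Macaulay.

Let $S$ be a small sphere in $V$ about a point $v$ in the relative interior of a $k$-cone $\gamma$. Then $X:=S\cap|\Sigma|$ is a $k$-fold suspension of the link of $\gamma$. By 1.3, it suffices to show that $\tilde H_j(X)=0$ for $j<n-1$.

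If $v\notin|\partial\Sigma|$, then $X=S$ and we are done. Otherwise $X$ and the closure $X'$ of $S\setminus X$ are proper subpolyhedra of $S$, so $\tilde H_{n-1}$ vanishes for both. By quasi-convexity, $Y:=X\cap X'=S\cap|\partial\Sigma|$ has the homology of an $(n-2)$-sphere. The Mayer–Vietoris map $\tilde H_{j+1}(S)\to\tilde H_j(Y)$ is thus an injection of one-dimensional spaces for $j=n-2$, and both sides vanish for all other $j$. So it is always bijective, and $X$ is acyclic. ∎

**1.5 The sheaf of a simplicial refinement.** Every fan $\Delta$ has a simplicial refinement $\Sigma$, for instance a barycentric one. For $\sigma\in\Delta$, let $\Sigma(\sigma)$ be the fan of cones of $\Sigma$ contained in $\sigma$. The direct image of $\mathcal A$ is the sheaf $\mathcal F$ on $\Delta$ with
$$F_\sigma=A_{\Sigma(\sigma)}.$$
It is pure, by 1.3(a) and by Proposition 1.4 applied in each $V_\sigma$. Lemma 1.2 provides admissible homomorphisms
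$$i:\mathcal E\to\mathcal F,\qquad r:\mathcal F\to\mathcal E.$$
Both send $1$ to $1$, since both sheaves are constant in degree zero. We have $F_\Delta=A_\Sigma$ and, if $\Delta$ is purely $n$-dimensional, $F_{(\Delta,\partial\Delta)}=A_{(\Sigma,\partial\Sigma)}$.

## 2. Duality on a Simplicial Fan

Let $\Sigma$ be a purely $n$-dimensional simplicial fan. On the $Q$-algebra $U_\Sigma:=\prod_{\rho\in\Sigma^n}Q$, we consider Brion's functional and the associated symmetric form
$$\int_\Sigma f:=\sum_{\rho\in\Sigma^n}\frac{f_\rho}{\Phi_\rho},\qquad (f,g):=\int_\Sigma fg .$$
The form is diagonal, non-degenerate and of degree $-2n$. The submodules $A_{(\Sigma,\partial\Sigma)}\subset A_\Sigma$ both span $U_\Sigma$ over $Q$, because they contain $t_\rho$ for every $\rho\in\Sigma^n$.

**2.1 Lemma.** *Let $f=(f_\rho)$ be a tuple of polynomials, and $\ell$ a linear form of norm one with kernel $H$. For a wall $\tau\subset H$, let $f_\tau^\pm$ be the component of $f$ on the adjacent $n$-cone on which $\pm\ell\ge0$, or zero if there is no such cone. Then*
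$$\operatorname{res}_\ell\int_\Sigma f=\sum_{\tau\in\Sigma^{n-1},\ \tau\subset H}\frac{(f_\tau^+-f_\tau^-)|_H}{\Phi_\tau}. \tag{2.1.1}$$
*In particular:*

(i) *If $f\in A_{(\Sigma,\partial\Sigma)}$, then $\int_\Sigma f\in A$.*

(ii) *If $|\Sigma|$ is a cone $\sigma$ and $f\in A_\Sigma$, then $\int_\Sigma f\in h_\sigma^{-1}A$, and $\operatorname{res}_\tau\int_\Sigma f=\int_{\Sigma(\tau)}f|_\tau$ for each facet $\tau$ of $\sigma$, the last integral being formed in $V_\tau$.*

(iii) *If $|\Sigma|$ is a cone, then $\int_\Sigma1\ne0$.*

**Proof.** The form $\ell$ divides $\Phi_\rho$ exactly when $\rho$ has a facet $\tau$ in $H$, and then $\ell=\pm\ell_\tau$. So (2.1.1) follows from (0.4.1). For $f\in A_\Sigma$, only walls in $\partial\Sigma$ contribute to the sum, which gives (i) and (ii). Statement (iii) follows from (ii) by induction on the dimension, starting with $1/\Phi_o=1$. ∎

For an $A$-submodule $M$ spanning $U_\Sigma$, put
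$$M^\vee:=\{f\in U_\Sigma\;;\;(f,M)\subset A\}.$$
Every homomorphism $M\to A$ extends uniquely to a $Q$-linear form on $U_\Sigma$. Hence the form $(\ ,\ )$ identifies $M^\vee$ with $\operatorname{Hom}_A(M,A)$.

**2.2 Proposition.** *If $\Sigma$ is quasi-convex, then*
$$A_\Sigma^\vee=A_{(\Sigma,\partial\Sigma)}\qquad\text{and}\qquad A_{(\Sigma,\partial\Sigma)}^\vee=A_\Sigma,$$
*and both modules are finitely generated and free.*

**Proof.** By Proposition 1.4, $A_\Sigma$ has a finite basis. The dual basis of $U_\Sigma$ is then a basis of $A_\Sigma^\vee$, and $A_\Sigma^{\vee\vee}=A_\Sigma$. So it suffices to prove the first equality. The inclusion "$\supset$" follows from 2.1(i).

Let $f\in A_\Sigma^\vee$. For $\rho\in\Sigma^n$, the polynomial $(f,t_\rho)$ is a positive multiple of $f_\rho$, so $f_\rho\in A$. For a wall $\tau$, the polynomial $(f,t_\tau)$ has residue zero along $V_\tau$. By (2.1.1), this says that $f_\tau^+=f_\tau^-$ on $\tau$.

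Attach the polynomial $f_\rho$ to the interior of each $n$-cone $\rho$, and the polynomial $0$ to $V\setminus|\Sigma|$. Given $v\in|\Sigma|$, take an open ball about $v$ that meets only cones containing $v$. Any two of these regions that meet the ball are joined by a segment in the ball avoiding all cones of dimension at most $n-2$. Each wall crossed by the segment contains $v$, so the value at $v$ of the attached polynomial never changes. Hence $f_\rho(v)$ is the same for all $\rho\ni v$, and it is zero if $v\in|\partial\Sigma|$. Thus $f\in A_{(\Sigma,\partial\Sigma)}$. ∎

## 3. The Intersection Product

Let $\Delta$ be a purely $n$-dimensional fan. We choose a simplicial refinement $\Sigma$ and an admissible homomorphism $i:\mathcal E\to\mathcal F$ as in 1.5.

**3.1 Definition.** *The **intersection product** on $\Delta$ is the pairing*
$$E_\Delta\times E_{(\Delta,\partial\Delta)}\longrightarrow A[-2n],\qquad \langle x,y\rangle:=\int_\Sigma i(x)\,i(y).$$

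Its values are polynomials by 2.1(i). It involves the scalar product only through the given volume on $V$.

**3.2 Theorem.** *If HLT holds in dimensions less than $n$, the intersection product does not depend on $\Sigma$ and $i$.*

Explicitly, the hypothesis is the following. Let $\Lambda$ be a complete fan in a space of dimension $m<n$, and $\psi$ a strictly convex conewise linear function on it. Then, on $IH(\Lambda):=\overline E_\Lambda$, multiplication by $\psi^k$ is an isomorphism $IH^{m-k}(\Lambda)\to IH^{m+k}(\Lambda)$ for all $k\ge0$. We need only a well-known consequence (cf. [BreLu05, 3.13]), whose proof we recall.

**3.3 Lemma.** *Under this hypothesis, $E_\sigma$ is generated in degrees less than $\dim\sigma$ for each cone $\sigma\neq o$.*

**Proof.** Write $V_\sigma=W\times\mathbf R$ with $(0,1)$ in the relative interior of $\sigma$, and let $T$ be the last coordinate. Then $|\partial\sigma|$ is the graph of a strictly convex conewise linear function $\psi$ on a complete fan $\Lambda$ in $W$. The projection identifies $\partial\sigma$ with $\Lambda$ and is a linear isomorphism on each cone. It therefore identifies $E_{\partial\sigma}$ with $E_\Lambda$, and $T$ acts as $\psi$. Since $A_\sigma=S(W^*)[T]$, we obtain
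$$\overline E_\sigma\cong\overline E_{\partial\sigma}\cong IH(\Lambda)/\psi\, IH(\Lambda).$$
By HLT, this vanishes in degrees greater than $\dim W=\dim\sigma-1$. ∎

**Proof of Theorem 3.2.** For every $\sigma\in\Delta$, consider the $A_\sigma$-bilinear form
$$b_\sigma:E_\sigma\times E_\sigma\longrightarrow h_\sigma^{-1}A_\sigma,\qquad b_\sigma(x,y):=\int_{\Sigma(\sigma)}i(x)\,i(y),$$
of degree $-2\dim\sigma$. By 2.1(ii), applied in $V_\sigma$, it satisfies
$$\operatorname{res}_\tau b_\sigma(x,y)=b_\tau(x|_\tau,y|_\tau) \tag{3.2.1}$$
for each facet $\tau$ of $\sigma$. Moreover,
$$\langle x,y\rangle=\sum_{\sigma\in\Delta^n}b_\sigma(x|_\sigma,y|_\sigma). \tag{3.2.2}$$

Let $b'_\sigma$ be the forms given by a second choice of $\Sigma$ and $i$. We show that $b_\sigma=b'_\sigma$ by induction on $\dim\sigma$. For $\sigma=o$, both are the multiplication of real numbers. For $\sigma\ne o$, the difference $b_\sigma(x,y)-b'_\sigma(x,y)$ has zero residues by (3.2.1) and the induction hypothesis, so it is a polynomial. If $x$ and $y$ are homogeneous generators as in Lemma 3.3, its degree is
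$$\deg x+\deg y-2\dim\sigma<0,$$
so it vanishes. ∎

The next result completes the proof of the Poincaré Duality Theorem. It does not require HLT.

**3.4 Theorem.** *If $\Delta$ is quasi-convex, then for every choice of $\Sigma$ and $i$ the intersection product is a dual pairing of finitely generated free $A$-modules.*

The minimality condition (1.1.1) enters through the following lemma.

**3.5 Lemma.** *Let $u$ be an endomorphism of degree zero of the $A_\sigma$-module $E_\sigma$. If $u(1)=1$ and $u$ preserves $E_{(\sigma,\partial\sigma)}$, then $u$ is bijective.*

**Proof.** We use induction on $\dim\sigma$, the case $\sigma=o$ being clear.

For a facet $\tau$, let $N_\tau$ be the kernel of the surjection $E_\sigma\to E_\tau$. The polynomial $h_\sigma/\ell_\tau$ vanishes on all other facets, and it acts injectively on the free $A_\tau$-module $E_\tau$. Therefore
$$N_\tau=\{x\in E_\sigma\;;\;(h_\sigma/\ell_\tau)\,x\in E_{(\sigma,\partial\sigma)}\}.$$
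So $u$ preserves every $N_\tau$ and induces an endomorphism $u_\tau$ of $E_\tau$ with $u_\tau(1)=1$.

A section $y\in E_{(\tau,\partial\tau)}$ extends by zero to $\partial\sigma$, and then by flabbiness to some $x\in E_\sigma$. Like $x$, the section $u(x)$ vanishes on all facets other than $\tau$, and hence on $\partial\tau$. Thus $u_\tau$ preserves $E_{(\tau,\partial\tau)}$, and it is bijective by induction.

It follows that the endomorphism induced by $u$ on $E_{\partial\sigma}\subset\bigoplus_\tau E_\tau$ is injective, hence bijective by 0.1. By (1.1.1) and Nakayama's lemma, $u$ is surjective, hence bijective. ∎

**Proof of Theorem 3.4.** Choose an admissible $r:\mathcal F\to\mathcal E$ and put $p:=ir$.

*Step 1: The adjoint of $p$.* The space $U:=U_\Sigma$ is the orthogonal sum of the spaces $U_\sigma:=U_{\Sigma(\sigma)}=Q\otimes_AF_\sigma$ for $\sigma\in\Delta^n$. The sheaf endomorphism $p$ acts $Q$-linearly on each $U_\sigma$, and thus on $U$. Its adjoint $p^*$ again preserves each $U_\sigma$. It has degree zero, since $p$ has degree zero and the form is homogeneous.

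If $p$ preserves a module $M$, then $p^*$ preserves $M^\vee$. Now $p$ preserves both members of each of the pairs
$$F_\Delta,\ F_{(\Delta,\partial\Delta)}\subset U\qquad\text{and}\qquad F_\sigma,\ F_{(\sigma,\partial\sigma)}\subset U_\sigma .$$
By Proposition 2.2, the operation $\vee$ interchanges the members of each pair. Hence $p^*$ preserves all these modules as well.

In particular, for $1\in F_\sigma$, the element $p^*1\in F_\sigma$ has degree zero and is a constant. This constant is $1$, because in $U_\sigma$ we have
$$(p^*1,1)=(1,p1)=(1,1)\neq0$$
by 2.1(iii).

*Step 2: The splitting.* Put $s:=rp^*$. It maps each of the modules above to the corresponding module of sections of $\mathcal E$, and it commutes with restriction from $\Delta$ to the $n$-cones.

By Step 1 and Lemma 3.5, $si$ is bijective on $E_\sigma$ for each $\sigma\in\Delta^n$. So it is injective on the submodules $E_\Delta$ and $E_{(\Delta,\partial\Delta)}$ of $\bigoplus_{\sigma\in\Delta^n}E_\sigma$, and by 0.1 it is bijective on both. On these global sections, $i$ is therefore injective, $s$ is surjective, and
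$$F_\Delta=i(E_\Delta)\oplus K,\qquad F_{(\Delta,\partial\Delta)}=i(E_{(\Delta,\partial\Delta)})\oplus K_0, \tag{3.4.1}$$
where $K\supset K_0$ are the respective kernels of $s$. As graded direct summands of finitely generated free modules, $E_\Delta$ and $E_{(\Delta,\partial\Delta)}$ are finitely generated and free.

*Step 3: Orthogonality.* Every element of $i(E_\Delta)$ has the form $isf$ with $f\in F_\Delta$. Since $is=pp^*$ is self-adjoint,
$$(isf,g)=(f,isg)=0\qquad\text{for all }g\in K.$$
So $i(E_\Delta)$ is orthogonal to $K_0$, and $K$ is orthogonal to $i(E_{(\Delta,\partial\Delta)})$. The dual pairing $F_\Delta\times F_{(\Delta,\partial\Delta)}\to A[-2n]$ of Proposition 2.2 is thus block diagonal with respect to (3.4.1). Each block is then a dual pairing, and the first block is the intersection product. ∎

**3.6 Remark.** The argument also yields the variant for normal fans in [BBFK05, 3.4], where "free" is replaced by "reflexive". In a normal fan, any two $n$-cones with a common face $\gamma$ are joined by a chain of $n$-cones in which neighbours share a wall containing $\gamma$.

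Apart from the assertion of freeness, the proof of 3.4 uses only the two equalities of 2.2. The proof of the first did not use quasi-convexity. For the second, "$\supset$" follows from 2.1(i), so let $f\in A_{(\Sigma,\partial\Sigma)}^\vee$. Pairing $f$ with the $t_\rho$, and with the $t_\tau$ for walls $\tau\notin\partial\Sigma$, shows that the $f_\rho$ are polynomials that agree across these walls. By the segment argument, they define a function on each convex cone $\sigma\in\Delta^n$. These functions agree on common walls, and hence, by normality, on all common faces. Thus $f\in A_\Sigma$.

## 4. Comparison with Earlier Definitions

We continue to assume HLT in dimensions less than $n$. The Compatibility Theorem holds for every purely $n$-dimensional fan $\Delta$.

**4.1 Theorem.** *Let $\pi:\hat\Delta\to\Delta$ be a refinement and $\iota:\mathcal E\to\pi_*\hat{\mathcal E}$ an admissible homomorphism. Then $\langle\iota x,\iota y\rangle=\langle x,y\rangle$ for all $x\in E_\Delta$ and $y\in E_{(\Delta,\partial\Delta)}$.*

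**Proof.** Compute the product on $\hat\Delta$ with a simplicial refinement $\Sigma$ and an admissible homomorphism $\hat\imath$. By Theorem 3.2, the product on $\Delta$ may be computed with the same $\Sigma$ and with $i:=\pi_*(\hat\imath)\circ\iota$. The two sides are then the same integral. ∎

**4.2 Remark.** Our product is the one constructed in [BBFK05]. This comparison is not needed for any of the proofs above.

The dual sheaf of that paper has the stalks
$$(\mathcal{DE})_\sigma=\operatorname{Hom}(E_{(\sigma,\partial\sigma)},A_\sigma)\otimes\det V_\sigma^*.$$
Trivialize each determinant by its positively oriented unit volume form. The restriction of a homomorphism $\lambda$ to a facet $\tau$ then becomes $y\mapsto\lambda(\ell_\tau\check y)|_\tau$, where $\check y\in E_\sigma$ extends $y\in E_{(\tau,\partial\tau)}$ and vanishes on the other facets.

For $x\in E_\sigma$, the map $\lambda=b_\sigma(x,\cdot)$ takes polynomial values on $E_{(\sigma,\partial\sigma)}$ by 2.1(i), and (3.2.1) gives
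$$\lambda(\ell_\tau\check y)|_\tau=\operatorname{res}_\tau b_\sigma(x,\check y)=b_\tau(x|_\tau,y).$$
So the maps $x\mapsto b_\sigma(x,\cdot)$ form an admissible homomorphism $\mathcal E\to\mathcal{DE}$, that is, a "duality correlation". By [BBFK05, 3.2] there is only one. The product attached to it there is the sum of its contributions over the $n$-cones, which is (3.2.2).
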